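\documentclass[twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Level repulsion and long-range correlations of bond tensions in model glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To decide whether the internal stresses of a glass are random or organized, we study the local energy minima of Lennard-Jones mixtures in $d=2,3$ dimensions whose pair coefficients carry an arbitrarily weak Gaussian perturbation. In the annealed ensemble of dense minima, we prove that the fraction of atoms whose bond tension tensor has two eigenvalues closer than $\delta$ is of exact order $\delta^2$, uniformly in the system size. We then bound the pressure fluctuations from below in terms of the soft modes. The bound shows that stress correlations cannot decay as a power faster than $r^{-2d}$, with no assumption of isotropy or of normal fluctuations. When soft modes are scarce enough, it yields normal fluctuations.
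\end{abstract}

\maketitle

\section{Introduction}

A glass at rest carries large forces between its atoms \cite{Egami}. Alexander argued that these forces cannot be arbitrary, because they enter the dynamical matrix and must leave the solid stable \cite{Alexander}. Kustanovich, Rabin and Olami tested this conjecture by simulation, using the atomic bond tension (ABT) tensor \cite{KRO}. The eigenvalues of the tensor were correlated, and yet they almost never coincided. The origin of this behavior was left open. Related observations have since been made in liquids \cite{Levashov}.

The strongest later evidence of organization is the $r^{-d}$ tail of the stress correlations. Lema\^{\i}tre proved that the tail follows from force balance, isotropy and \emph{normal} stress fluctuations \cite{Lemaitre}. The last property is a hypothesis, and some such input is needed. If $\psi$ is a smooth isotropic random field of finite range, the stress $\mathbf 1\nabla^2\psi-\nabla\nabla\psi$ is balanced, isotropic and of finite range. Field theories obtain the tail from a postulated local weight for the stress \cite{Henkes,DeGiuli}. The quench model of ref.~\cite{Shimada} obtains it from Gaussian initial stresses, but leaves local stability unenforced. We know of no proof that the stable states of an off-lattice glass model have power-law stress correlations.

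In this paper we give such a proof for Lennard-Jones mixtures with random pair coefficients, and we find the exact order of the repulsion between ABT eigenvalues. Stability is imposed exactly. The main step is to change the bond tensions at fixed atomic positions in a way that can never destabilize the glass.

In section II we recall the definitions. In section III we describe the systems and construct the stable changes of tension. Section IV treats the eigenvalues belonging to one atom. In section V we relate stress fluctuations to soft modes and deduce the power law. The scope of the results is discussed in section VI.

\section{Bond tensions, stress and stability}

Let $X=\{x_i\}$ be the atomic positions. A bond $e=[ij]$ is an interacting pair, with vector $x_e=x_j-x_i=\ell_en_e$, where $|n_e|=1$. Its tension and stiffness are $J_e=U_e'(\ell_e)$ and $K_e=U_e''(\ell_e)$. The ABT tensor of atom $i$ is \cite{KRO}
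\begin{equation}
T_i=\sum_jJ_{ij}\,n_{ij}\otimes n_{ij}.
\end{equation}
We denote by $g_i$ the smallest gap between its eigenvalues.

For displacements $u_i$ write $u_e=u_j-u_i$. The forces on all atoms vanish if and only if
\begin{equation}
\sum_eJ_e\,n_e\cdot u_e=0\quad\text{for all }u.\label{balance}
\end{equation}
Any set of tensions obeying Eq.~(\ref{balance}) is called balanced. The Hessian of the energy is the quadratic form
\begin{equation}
H(u)=\sum_e\Big[\Big(K_e-\frac{J_e}{\ell_e}\Big)(n_e\cdot u_e)^2+\frac{J_e}{\ell_e}|u_e|^2\Big].\label{hessian}
\end{equation}
Rigid translations are removed by holding one atom fixed, so for $N$ atoms $H$ is a matrix of size $M=d(N-1)$. An \emph{inherent state} is a configuration with balanced tensions and $H>0$.

The microscopic stress $\sigma$ is obtained by spreading each tension along its bond. Tested with a symmetric matrix field $A$, it gives
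\begin{equation}
\sigma(A)=\sum_eJ_e\int_en_e\cdot A(x)n_e\,d\ell .
\end{equation}
Eq.~(\ref{balance}) says that $\sigma$ is exactly divergence free.

\section{The model systems}

The atoms occupy a large periodic cube of side $L$ in $d=2$ or $3$ dimensions. They interact through
\begin{equation}
U_{ij}(r)=\xi^1_{ij}\phi_1(r)+\xi^2_{ij}\phi_2(r).
\end{equation}
Here $\phi_1=r^{-12}$ and $\phi_2=-r^{-6}$ for $r\le r_s$, and both functions go smoothly to zero at a cutoff $r_c>r_s$. The vectors $\xi_{ij}\in\mathbb R^2$ are independent Gaussians with bounded means $\bar\xi_{ij}$ and covariance $s^2\mathbf 1$, for an arbitrary $s>0$. Species-dependent means give binary mixtures of the kind used in ref.~\cite{KRO}. Fluids with random pair strengths were simulated in ref.~\cite{APD}.

A bond is \emph{short} if $\ell_e\le r_s$. Since
\[
\phi_1'\phi_2''-\phi_2'\phi_1''=-432\,r^{-21}\ne0,
\]
the tension and stiffness of a short bond can be changed independently by changing $\xi_e$. No other property of the Lennard-Jones form is used.

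We consider the set $\mathcal D$ of \emph{dense} configurations: all pair distances exceed $r_0$, and every point of the box is closer than $r_1$ to some atom. We assume that $\mathcal D$ is not empty and that $r_s\ge\kappa r_1$, where $\kappa$ is a sufficiently large numerical constant. In $\mathcal D$, the number of atoms and the number of bonds are of order $L^d$. Below, $c$ and $C$ are positive constants that may change from line to line. They depend on the fixed parameters, but never on $N$, $L$ or $X$.

Choose $h\in[\kappa r_1/10,\kappa r_1/5]$ with $L/h$ an integer. Cut each cell of the cubic grid of spacing $h$ into $d!$ simplices in the standard way, and move each grid point to an atom within distance $r_1$. For large $\kappa$ this triangulates the box by uniformly nondegenerate simplices of diameter at most $2h$. The dyads $n_e\otimes n_e$ of the edges of each simplex form a basis of the symmetric matrices, with bounded dual basis.

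Let $\tilde u$ be the piecewise affine interpolation of the displacements of the vertices. On each edge of a simplex,
\begin{equation}
n_e\cdot u_e=\ell_e\,n_e\cdot(\nabla\tilde u)n_e.\label{affine}
\end{equation}
For a cube $Q$ of side between $h$ and $L/20$, let $Q^+$ be the concentric cube that is ten times larger. Define
\begin{equation}
S_Q(u)=\sum_{\text{short }e\subset Q^+}(n_e\cdot u_e)^2,
\end{equation}
and let $S(u)$ be the same sum over all short bonds.

\begin{lemma}\label{korn}
For every $u$ there is an antisymmetric matrix $W$ such that
\[
\sum_{\mathrm{short}\ e\subset Q}|u_e-Wx_e|^2\le CS_Q(u).
\]
Also, $\sum_{\mathrm{short}\ e}|u_e|^2\le CS(u)$.
\end{lemma}

\pf By Eq.~(\ref{affine}), the edge extensions of a simplex control the strain of $\tilde u$ in it. Enlarge $Q$ by $2h$ on every side. Korn's inequality on this cube, whose constant is scale invariant \cite{Korn}, gives a $W$ with $\int|\nabla\tilde u-W|^2\le CS_Q(u)$.

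An atom $i$ that is not a vertex lies in some simplex, and its bonds to the vertices span $\mathbb R^d$ uniformly. Hence $|u_i-\tilde u(x_i)|$ is controlled by the extensions of these bonds and the strain in that simplex.

Now integrate $\nabla\tilde u-W$ along each short bond in $Q$. Each bond meets boundedly many simplices and each simplex meets boundedly many bonds, so summation gives the first claim. The second follows in the same way from the periodic inequality $\int|\nabla\tilde u|^2\le2\int|\mathrm{sym}\nabla\tilde u|^2$.\eop

Fix $X$ and let $\xi$ be the vector of the coefficients of its bonds. Force balance defines a linear subspace $\mathcal E$ of such vectors. The Hessian $H=H_\xi$ is linear in $\xi$. The next lemma is the key to everything that follows.

\begin{lemma}\label{shift}
Let $v$ be balanced tensions on the short bonds in $Q$, with $|v_e|\le a$. There is $\eta\in\mathcal E$, supported in $Q^+$ and with $|\eta_e|\le Ca$, such that $\xi\to\xi+\eta$ adds $v$ to the tensions and
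\[
0\le H_\eta\le CaS_Q .
\]
\end{lemma}

\pf Choose $\eta$ to add $v$ to the tensions and $C_0a$ to the stiffness of every short bond in $Q^+$. Take $W$ from Lemma~\ref{korn} and put $y_i=W^T(2u_i-Wx_i)$ for the atoms in $Q$. Then
\[
|u_e|^2-|u_e-Wx_e|^2=\ell_e\,n_e\cdot y_e.
\]
Since $v$ is balanced,
\[
\sum_e\frac{v_e}{\ell_e}|u_e|^2=\sum_e\frac{v_e}{\ell_e}|u_e-Wx_e|^2.
\]
Eq.~(\ref{hessian}) and Lemma~\ref{korn} now give $|H_\eta-C_0aS_Q|\le CaS_Q$, with $C$ independent of $C_0$. Take $C_0=C$.\eop

\begin{lemma}\label{local}
For every atom $i$ and symmetric matrix $B$ there are balanced tensions $v(B)$ that add $B$ to $T_i$. They are linear in $B$, bounded by $C|B|$, and carried by short bonds between atoms within $2h$ of $x_i$.
\end{lemma}

\pf Let $\mathbf e_p$ be the coordinate vectors. Pick an atom within $r_1$ of each of the points $x_i\pm h\mathbf e_p$ and $x_i\pm h(\mathbf e_p+\mathbf e_q)$, $p<q$. For the ideal positions, the map
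\[
(v_{ij})\mapsto\Big(\sum_jv_{ij}n_{ij},\ \sum_jv_{ij}n_{ij}\otimes n_{ij}\Big)
\]
is onto: odd combinations of opposite bonds give all vectors, and even ones give all symmetric matrices. For large $\kappa$ the map stays onto, with a bounded right inverse. Choose the $v_{ij}$ with image $(0,B)$.

These tensions load the chosen atoms with zero total force and torque. The chosen atoms affinely span $\mathbb R^d$, so the complete framework on them is infinitesimally rigid, uniformly for large $\kappa$. It therefore balances the load with bounded tensions, which do not affect $T_i$.\eop

We now define the ensemble. Draw the coefficients and give each inherent state in $\mathcal D$ the weight
\begin{equation}
e^{-\beta E}(\det H)^{m-1},\qquad\beta\ge0,\quad m>0,
\end{equation}
where $E$ is its energy. Then normalize over samples and states together, and translate the state uniformly at random. This is the annealed ensemble used in counting the minima of random landscapes \cite{Fyodorov}. For $m=1$ and $\beta=0$, all pairs of a sample and a state count equally, as in an Edwards ensemble. The value $m=1/2$ includes the harmonic vibrational entropy. Averages are written $\langle\cdot\rangle$, and averages at fixed positions $\langle\cdot\rangle_X$.

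By Lemma~\ref{korn}, the forces at any $X\in\mathcal D$ have a nondegenerate Gaussian law. Let $p_X$ be its density at zero, and let $\mathbb E_0$ be the Gaussian average conditioned on zero forces. The Kac--Rice formula \cite{AW} gives the expected sum of an observable $O$ over inherent states:
\begin{equation}
\mathbb E\sum_XO=\int_{\mathcal D}dX\,p_X\,\mathbb E_0\big[O\det H\,1_{H>0}\big].\label{KR}
\end{equation}
Since $E$ is linear in $\xi$, the law of $\xi$ given $X$ has the following density on $\mathcal E$:
\begin{equation}
\rho(\xi)\propto e^{-|\xi-\xi^*|^2/2s^2}(\det H_\xi)^m\,1_{H_\xi>0},\label{rho}
\end{equation}
where $\xi^*_e=\bar\xi_e-\beta s^2\phi(\ell_e)$ is bounded. The support is not empty, because one can arrange $H_\xi=S$.

Let $\lambda_1,\dots,\lambda_M$ be the eigenvalues of $S^{-1}H$. They measure the stiffness of each mode relative to an unstressed network of unit springs.

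\begin{lemma}\label{moments}
If $\eta\in\mathcal E$ and $H_\eta\ge0$, then
\begin{equation}
m\langle\tr H^{-1}H_\eta\rangle_X=s^{-2}\langle\eta\cdot(\xi-\xi^*)\rangle_X.\label{ibp}
\end{equation}
Moreover,
\begin{equation}
\langle|\xi|^2\rangle_X\le CN,\qquad\Big\langle\sum_k\lambda_k^{-1}\Big\rangle_X\le CN.\label{apriori}
\end{equation}
\end{lemma}

\pf Along each line parallel to $\eta$, the function $(\det H)^m1_{H>0}$ is continuous, nondecreasing, and smooth where it is positive. Integration by parts along these lines gives Eq.~(\ref{ibp}).

The same function is homogeneous of degree $mM$. Rescaling $\xi$ in the normalization integral and differentiating gives
\[
\langle\xi\cdot(\xi-\xi^*)\rangle_X=s^2(\dim\mathcal E+mM).
\]
This implies the first bound, since $|\xi^*|^2\le CN$. For the second, apply Eq.~(\ref{ibp}) to the $\eta$ that raises every short-bond stiffness by one and changes no tension. It has $H_\eta=S$ and $|\eta|^2\le CN$.\eop

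\section{Local organization of the eigenvalues}

We first ask how often two eigenvalues of one atom come close. Let $P_X$ denote probability under Eq.~(\ref{rho}), and put
\[
f(\delta)=\frac1N\sum_iP_X(g_i<\delta).
\]

\begin{theorem}\label{gap}
For every $X\in\mathcal D$ and $0<\delta\le1$,
\[
c\,\delta^2\le f(\delta)\le C\delta^2 .
\]
\end{theorem}

The exponent is the codimension of the degenerate symmetric matrices \cite{vNW}. Its consequences for local tensors in amorphous solids are familiar when the components are assumed Gaussian \cite{Czjzek}. What needs proof is that it survives force balance and stability, uniformly in $N$.

\medskip
\pf Let $\mathcal N$ be the set of symmetric matrices with a gap below $\delta$. It lies within distance $\delta$ of the zero set of the discriminant, which has codimension two. By Wongkew's theorem \cite{Wongkew}, the $\delta$-neighborhood of a real algebraic set of codimension two and fixed degree fills a fraction at most $C(\delta/t)^2$ of any ball of radius $t$. Conversely, $\mathcal N$ fills a fraction at least $c\delta^2$ of the unit ball about zero, because the volume element in terms of eigenvalues is proportional to $\prod_{p<q}|t_p-t_q|$.

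Let $Q$ be the cube of side $4h$ centered at $x_i$. Let $w_i$ be one plus the Euclidean norm of the coefficients of the bonds that touch $i$ or lie in $Q^+$. Then $|T_i|\le Cw_i$, and $\sum_i\langle w_i^2\rangle_X\le CN$ by Eq.~(\ref{apriori}).

Lemmas~\ref{shift} and \ref{local} give a shift $\eta(B)$ that adds $B$ to $T_i$, preserves stability and does not decrease $\det H$. Hence
\begin{equation}
\rho\big(\xi+\eta(B)\big)\ge e^{-C|B|(w_i+|B|)}\rho(\xi).\label{ratio}
\end{equation}

For the upper bound, fix $j\ge0$ and $|B|\le2^{-j}$. The shift changes $w_i$ by at most $C$, so Eq.~(\ref{ratio}) gives
\begin{multline*}
P_X(2^j\le w_i<2^{j+1},\,T_i\in\mathcal N)\\
\le CP_X(c2^j\le w_i\le C2^j,\,T_i-B\in\mathcal N).
\end{multline*}
Average over $B$ in the ball of radius $2^{-j}$. The right side becomes at most $C4^j\delta^2P_X(c2^j\le w_i\le C2^j)$. Summing over $j$ gives $P_X(g_i<\delta)\le C\delta^2\langle w_i^2\rangle_X$, and we average over $i$.

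For the lower bound, choose a constant $\bar w$ such that $P_X(w_i\le\bar w)$ averages to at least $1/2$ over the atoms. On this event $|T_i|\le C\bar w$. For $|B|\le C\bar w+1$, Eq.~(\ref{ratio}) gives
\[
P_X(T_i\in\mathcal N)\ge cP_X(w_i\le\bar w,\,T_i+B\in\mathcal N).
\]
As $B$ ranges over this ball, $T_i+B$ covers the unit ball about zero. Averaging over $B$ and then over $i$ gives $f(\delta)\ge c\delta^2$.\eop

The random control of ref.~\cite{KRO} draws the eigenvalues independently from their pooled distribution. By Eq.~(\ref{apriori}), half of that distribution lies in a bounded interval. Cut the interval into $O(1/\delta)$ cells shorter than $\delta$. By the Cauchy--Schwarz inequality, two draws share a cell with probability at least $c\delta$. The control therefore exceeds $f(\delta)$ by a factor that diverges as $\delta\to0$, so the eigenvalues are never independent draws.

For their less dense 2D glass, the authors of ref.~\cite{KRO} report $2$--$3\%$ at $\delta=0.5$ and $0.1$--$0.15\%$ at $\delta=0.1$. The ratio is about $20$, compared with $25$ for a quadratic law and $5$ for a linear one.

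Next we show that non-degeneracy also holds in a single sample, however its inherent state is selected.

\begin{theorem}\label{quenched}
Fix $D,b>0$ and a configuration $X^0$ that is independent of the coefficients. There is a constant $C_1=C_1(D,b)$ with the following property. For each $\delta<1/2$, with probability at least $1-e^{-bN}$, every inherent state in $\mathcal D$ with $\sum_i|x_i-x_i^0|^2\le D^2N$ has at most $C_1N/\ln(1/\delta)$ atoms with $g_i<\delta$.
\end{theorem}

\pf We use Eq.~(\ref{KR}) to count states in which more than $\varepsilon N$ atoms have $g_i<\delta$. The allowed positions have volume at most $C^N$. This remains true modulo translations, since a translation of length at most one only changes $D$ to $D+1$.

By Lemma~\ref{korn}, the covariance of the forces is at least $c$ times the Laplacian of the connected graph of short bonds, with one atom fixed. The determinant of that Laplacian is a positive integer, so $p_X\le C^N$. For $H>0$ we also have
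\[
\det H\le(\tr H/M)^M\le(C|\xi|/\sqrt N)^M.
\]
Gaussian moments then give $\mathbb E_0[(\det H)^21_{H>0}]\le C^N$.

Among any $\varepsilon N$ atoms there is a set $I$ of $\lceil c\varepsilon N\rceil$ atoms with mutual distances above $4h$. For $i\in I$, consider the changes of $\xi$ that add the tensions $v(B)$ of Lemma~\ref{local} at fixed stiffness. They form mutually orthogonal subspaces of $\mathcal E$. Condition on the component of $\xi$ orthogonal to all of them. Under $\mathbb E_0$, the $T_i$ with $i\in I$ are then independent Gaussian matrices with covariances between $c$ and $C$.

Wongkew's bound, summed over a covering by unit balls, shows that all of them lie in $\mathcal N$ with probability at most $(C\delta^2)^{|I|}$. There are at most $2^N$ sets $I$. By the Cauchy--Schwarz inequality, the expected number of offending states is at most $C^N\delta^{c\varepsilon N}$. For $\varepsilon=C_1/\ln(1/\delta)$ and large $C_1$, this is below $e^{-bN}$.\eop

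The theorem covers steepest descent from a random start, whenever the descent ends in $\mathcal D$ with bounded mean square displacement.

Ref.~\cite{KRO} regarded non-degeneracy as being in conflict with the correlation between eigenvalues. For the smoothed stress in 2D the two are in fact tied together. Each Fourier component of $\sigma$ with $k\ne0$ is a multiple of $k^\perp\otimes k^\perp$. The spatial average of the determinant of the smoothed stress is therefore the determinant of the mean stress. This is the known relation between pressure and shear variances \cite{Lemaitre}. If the mean stress is hydrostatic, it can be rewritten as
\begin{equation}
\overline{t_{\min}t_{\max}}-\overline{t_{\min}}\;\overline{t_{\max}}=\tfrac14\big(\,\overline{t_{\max}-t_{\min}}\,\big)^2,
\end{equation}
where bars denote spatial averages of the eigenvalues of the smoothed stress. A nonzero mean gap thus forces a positive correlation. We do not claim this identity for $T_i$ itself.

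\section{Spatial correlations and soft modes}

We now turn to large scales. Fix a smooth nonzero function $\chi$ supported in the unit ball, and put $\chi_R(x)=\chi((x-z)/R)$. Define
\begin{equation}
Y=\sigma(\chi_R\mathbf 1),\qquad V(R)=\langle\Var_XY\rangle,
\end{equation}
where $\Var_X$ is the variance at fixed positions. Up to a constant factor, $Y$ is the pressure integrated over a window of size $R$. By translation invariance, $V(R)$ does not depend on the center $z$. It is a lower bound on the total variance of $Y$. Normal fluctuations correspond to $V(R)$ of order $R^d$.

The soft modes enter through
\begin{equation}
\Psi(a)=a^2+\frac1N\Big\langle\sum_k\min\Big(\frac a{\lambda_k},\frac{a^2}{\lambda_k^2}\Big)\Big\rangle .
\end{equation}

\begin{theorem}\label{main}
There are constants $R_0,c_1>0$ such that, for $R_0\le R\le L/100$ and every $a>0$ with $R^d\Psi(a)\le c_1$,
\[
c\,a^2R^{2d}\le V(R)\le CR^d .
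\]
\end{theorem}

\pf The density (\ref{rho}) is a Gaussian times a log-concave function. For such a density, the Brascamp--Lieb inequality \cite{BL} bounds the variance of a linear function by $s^2$ times its squared norm. This gives the upper bound.

For the lower bound we shift the measure and estimate the relative entropy, as in Pfister's proof of the Mermin--Wagner theorem \cite{Pfister}. Here the shift must also respect balance and stability.

\emph{Step 1: a balanced change of pressure.} Let $\psi=\nabla^2\chi$ and
\[
\tau=\mathbf 1\nabla^2\psi-\nabla\nabla\psi .
\]
This field is divergence free, and
\[
\int\chi\tr\tau=(d-1)\int(\nabla^2\chi)^2>0.
\]
Put $\tau_R(x)=\tau((x-z)/R)$. On each simplex $\Delta$, expand
\[
\int_\Delta\tau_R=\sum_{e\subset\Delta}v_{e,\Delta}\,\ell_e\,n_e\otimes n_e
\]
over its edges, and let $v_e=\sum_\Delta v_{e,\Delta}$. Then $|v_e|\le C$. By Eq.~(\ref{affine}), for every $u$,
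\[
\sum_ev_e\,n_e\cdot u_e=\int\tau_R:\nabla\tilde u=0,
\]
so $v$ is exactly balanced. For $R\ge4h$ it is supported in the cube $Q_z$ of side $3R$ centered at $z$.

Since $\chi_R$ varies by $O(1/R)$ on a simplex, adding $av$ to the tensions changes $Y$ by
\[
y=a\Big[R^d\!\int\chi\tr\tau+O(R^{d-1})\Big].
\]
For large $R_0$, we have $y\ge caR^d$. Let $\eta$ be the shift that Lemma~\ref{shift} associates with $av$.

\emph{Step 2: the cost of the shift.} The support of $\rho$ is contained in that of $\rho(\cdot+\eta)$. The relative entropy of these two densities is
\[
\mathcal K=\big\langle\ln[\rho(\xi)/\rho(\xi+\eta)]\big\rangle_X.
\]
Insert Eq.~(\ref{rho}), and use Eq.~(\ref{ibp}) for the term linear in $\eta$. This gives
\begin{equation}
\mathcal K=\frac{|\eta|^2}{2s^2}+m\big\langle\tr\theta(H^{-1/2}H_\eta H^{-1/2})\big\rangle_X,
\end{equation}
where $\theta(x)=x-\ln(1+x)$.

For positive semidefinite $A$ and $A'$ one has $\det(1+A+A')\le\det(1+A)\det(1+A')$. Equivalently,
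\begin{equation}
\tr\theta(A+A')\ge\tr\theta(A)+\tr\theta(A').\label{super}
\end{equation}
As $\theta\ge0$, this also shows that $\tr\theta$ is monotone. Lemma~\ref{shift} therefore gives
\begin{equation}
\mathcal K\le CR^da^2+m\langle\tr\theta(CaA_z)\rangle_X,\label{cost}
\end{equation}
with $A_z=H^{-1/2}S_{Q_z}H^{-1/2}$.

\emph{Step 3: averaging over windows.} The box contains at least $cN/R^d$ disjoint cubes $Q_z^+$. Their forms $S_{Q_z}$ sum to at most $S$, so by Eq.~(\ref{super})
\[
\sum_z\tr\theta(CaA_z)\le\sum_k\theta(Ca/\lambda_k).
\]
Now average over $X$. Translation invariance makes all the windows equivalent, and $\theta(x)\le\min(x,x^2)$. Hence the right side of Eq.~(\ref{cost}) has mean at most $CR^d\Psi(a)$. Choose $c_1$ so that this is at most $1/4$. Then $\mathcal K\le1/2$ for a set of $X$ of probability at least $1/2$.

\emph{Step 4: from entropy to variance.} For such $X$, Pinsker's inequality bounds the total variation distance between the laws of $Y$ and $Y-y$ by $\sqrt{\mathcal K/2}\le1/2$. Put $q=4\Var_XY/y^2$, and consider the open interval of length $y$ centered at $\langle Y\rangle_X$. By Chebyshev's inequality, it has probability at least $1-q$ under the first law and at most $q$ under the second. Thus $1-2q\le1/2$, which means $\Var_XY\ge y^2/16$. Averaging over $X$ completes the proof.\eop

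Let $\nu(\lambda)$ be the mean number of eigenvalues $\lambda_k\le\lambda$ per atom. A bound on the soft modes, when we assume one, takes the form
\begin{equation}
\nu(\lambda)\le C\lambda^{1+\alpha}\quad\text{uniformly in }L.\label{soft}
\end{equation}

\begin{corollary}\label{cor}
For $R_0\le R\le L/100$, and without further assumptions, $V(R)\ge c$. If Eq.~(\ref{soft}) holds, then
\[
V(R)\ge c\times\begin{cases}R^{2d\alpha/(1+\alpha)},&0<\alpha<1,\\ R^d/\ln R,&\alpha=1,\\ R^d,&\alpha>1.\end{cases}
\]
\end{corollary}

\pf By Eq.~(\ref{apriori}), $\Psi(a)\le a^2+Ca$. So Theorem~\ref{main} applies with $a=cR^{-d}$, which proves the first claim. For the others, integrate by parts:
\[
\Psi(a)=a^2+a\int_0^a\frac{\nu(\lambda)}{\lambda^2}d\lambda+2a^2\int_a^\infty\frac{\nu(\lambda)}{\lambda^3}d\lambda .
\]
Use Eq.~(\ref{soft}) and $\nu\le d$. For $a\le1/2$, the three cases give $\Psi(a)\le Ca^{1+\alpha}$, $Ca^2\ln(1/a)$ and $Ca^2$, respectively. Take for $a^2$ a small multiple of $R^{-2d/(1+\alpha)}$, $R^{-d}/\ln R$ and $R^{-d}$.\eop

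A variance that merely stays above a constant may look like weak information. In $d\le3$, however, it already excludes short-range correlations.

Define the tensor-valued covariance measure $\Gamma_L$ by
\[
\langle\Var_X\sigma(A)\rangle=\int dx\int A(x):\Gamma_L(dr):A(x+r).
\]
By Eq.~(\ref{apriori}) and translation invariance, the $\Gamma_L$ are locally bounded in total variation, uniformly in $L$. They therefore have subsequential limits $\Gamma$ as $L\to\infty$, against continuous functions of compact support. Write
\[
I_\gamma=\int(1+|r|)^\gamma\,|\Gamma|(dr).
\]

\begin{theorem}\label{tail}
In $d=2$ and $3$, every such limit has $I_d=\infty$. In particular, the stress correlations are not $O(r^{-2d-\epsilon})$ for any $\epsilon>0$.

If Eq.~(\ref{soft}) holds, then $I_\gamma=\infty$ for $\gamma=d(1-\alpha)/(1+\alpha)$ when $0<\alpha<1$, for every $\gamma>0$ when $\alpha=1$, and for $\gamma=0$ when $\alpha>1$.
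\end{theorem}

\pf The limit inherits positivity, force balance and the bounds of Corollary~\ref{cor}, since these involve only compactly supported test fields. It suffices to show that $I_\gamma<\infty$ with $0\le\gamma<4$ implies $V(R)=o(R^{d-\gamma})$.

For a real symmetric matrix $B$, let $F(k,B)$ be the Fourier transform of $B:\Gamma:B$. It is bounded, continuous, even in $k$, nonnegative, and quadratic in $B$. As $I_\gamma<\infty$, it has a Taylor expansion at $k=0$ with error $o(|k|^\gamma)$. The odd orders vanish, so
\[
F(k,B)=F_0(B)+F_2(k,B)+o(|k|^\gamma),
\]
where the quadratic term $F_2$ is present only if $\gamma\ge2$.

Write $p\odot q$ for the symmetrized tensor product. Force balance gives $\sigma(q\odot\nabla\varphi)=0$ for every vector $q$ and test function $\varphi$. Hence
\begin{equation}
F(k,k\odot q)=0\quad\text{for all }k,q.\label{null}
\end{equation}
We use repeatedly that the zeros of a nonnegative quadratic form make up a linear subspace.

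Letting $k=tp$ with $t\to0$ in Eq.~(\ref{null}) gives $F_0(p\odot q)=0$. These matrices span all symmetric matrices, so $F_0=0$.

It follows that $F_2$ is nonnegative. It is quadratic in each of its two arguments, and by Eq.~(\ref{null}) $F_2(k,p\odot q)$ vanishes at $k=p$ and at $k=q$. It therefore vanishes for all $k$ in the span of $p$ and $q$. For arbitrary $k$ and $q$, this shows that $F_2(k,\cdot)$ vanishes on both terms on the right of
\[
q\odot q=(q+k)\odot q-k\odot q.
\]
So $F_2(k,q\odot q)=0$ for all $q$, and $F_2=0$.

We conclude that $F(k,\mathbf 1)=o(|k|^\gamma)$. Since $F$ is bounded, also $F(k,\mathbf 1)\le C|k|^\gamma$ for all $k$. Dominated convergence gives
\[
V(R)=R^d\!\int\!\frac{d^dk}{(2\pi)^d}F(k/R,\mathbf 1)|\hat\chi(k)|^2=o(R^{d-\gamma}).
\]
For the stated values of $\gamma$ below $4$, this contradicts Corollary~\ref{cor}. Larger values follow because $I_\gamma$ increases with $\gamma$.\eop

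The same proof applies to the total covariance, which includes the fluctuations of the positions. The version at fixed positions shows that the tail is not an artifact of crystalline order or of averaging over different structures. The theorem concerns the full stress tensor, and the pressure component alone may decay faster.

\section{Discussion and conclusions}

We have proved Alexander's conjecture, in two precise senses, for the stable states of a model glass. Locally, the eigenvalues of the ABT tensor repel with exponent two, so the independent control of ref.~\cite{KRO} cannot reproduce them. At large distances, the stress correlations have a power-law lower bound. That conclusion needs neither the isotropy nor the normal fluctuations assumed in ref.~\cite{Lemaitre}.

Theorem~\ref{main} also makes quantitative the link between internal stresses and vibrations that Alexander proposed. Pressure fluctuations can fall below the normal size only if soft modes are abundant. For localized modes one expects $\lambda\propto\omega^2$, so that a non-phononic density of states $\omega^p$ corresponds to $\alpha=(p-1)/2$. Simulations give $3\le p\le4$ \cite{Shimada,Lerner}. In that range our bounds give normal fluctuations, up to a logarithm at $p=3$. Since $\rho$ vanishes as $\lambda^m$ at the boundary of stability, we do not expect $\alpha>m$ in the present ensemble. For equal weights the logarithmic case is thus the natural one.

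Several questions remain open. The unconditional exponent is $2d$, short of the observed exponent $d$. Theorem~\ref{tail} closes this gap only under Eq.~(\ref{soft}) with $\alpha\ge1$, which we have not proved. Theorems~\ref{gap}, \ref{main} and \ref{tail} concern the annealed ensemble, and only Theorem~\ref{quenched} applies to a fixed sample and an arbitrary quench. The perturbation $s$ may be arbitrarily small, but the constants depend on it and nothing is claimed at $s=0$. We have not optimized $\kappa$, so the required cutoff may be longer than those used in simulations. Finally, the force chains and the numerical values of the correlation coefficients found in ref.~\cite{KRO} are not derived here.

\end{document}
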